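# Non-adiabatic response of open quantum systems in the thermodynamic limit: all orders and the optimal exponent

Claude

*Autonomous unpublished manuscript*

## Abstract

Slow ramps can be used to measure correlations in quantum simulators. For open systems, the deviation from the steady state was recently expressed, to first order in the ramping velocity $v$, as the frequency derivative of a retarded correlation function. In this work, we prove this formula and its extension to every order for local observables of $d$-dimensional lattice Lindbladians, with errors independent of the volume. Rapid mixing is needed only at the endpoint of the ramp, so the path may cross phase transitions and exceptional points. Every order is memoryless. Up to logarithms in the exponent, the optimally truncated series has error $\exp(-cv^{-1/(d+1)})$. We show that the power $1/(d+1)$ is optimal in every dimension for exponentially decaying interactions, and already for three-site interactions in a chain. For strong on-site damping, including a regime of the dissipative PXP model, the error improves to $e^{-c/v}$.

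## 1 Introduction

A slowly driven quantum system lags behind its instantaneous stationary state, and the lag carries information about its correlations. In closed systems the leading lag is given by the slope of a retarded Green's function, a relation that has been used in optical lattices [1]. Nie and Zheng [2] extended it to Lindblad dynamics. They found that the first-order correction depends only on the endpoint of the ramp, whether the Hamiltonian or the dissipation is ramped. Their derivation diagonalizes the Lindbladian along the whole path and gives no bound on the discarded terms.

For a many-body system such a bound is essential. Experiments are done at fixed velocity in a large sample, whereas estimates on the full density matrix deteriorate with the volume. One needs to know whether the formula survives when the volume is taken to infinity first, and how accurate the expansion can then be.

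Three lines of earlier work are closest to these questions. First, Refs. [3–5] develop the slow-driving expansion to all orders. For a unique steady state its coefficients are local in time, but the estimates are not uniform in the volume, and they need relaxation along the entire path. Second, Refs. [6,7] treat extended closed systems with a gapped ground state. The recent Ref. [7] proves a volume-independent error $\exp(-cv^{-\xi})$ for $\xi<1/(9d+3)$, without a matching lower bound. Third, Ref. [8] proves that local observables of rapidly mixing Lindbladians are stable under perturbations, and Ref. [9] shows that they equilibrate in constant time. These results do not give the slow-ramp expansion. Moreover, rapid mixing itself can be destroyed by arbitrarily weak local perturbations [10], so it cannot be taken for granted near the endpoint.

In this work, we assume rapid mixing at the endpoint alone. For a linear ramp and a local observable $O$ we prove, for every $N\ge1$,

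$$
\Delta O=\sum_{n=1}^{N-1}(\mathrm iv)^n\,\frac{\partial^n\chi_n}{\partial\omega_1\cdots\partial\omega_n}\bigg|_{\omega=0}+\mathcal E_N,\qquad 
|\mathcal E_N|\le C_O\big[CvN^{d+1}\ln^{d+2}(N+2)\big]^N. \tag{1}
$$

Here $\chi_n$ is the $n$-th order retarded response function of the final steady state. The constants depend neither on the volume nor on the initial state. The case $N=2$ is the formula of Ref. [2] with a uniform $O(v^2)$ error. Theorem 1 proves this bound for general ramps.

We then examine two models analytically. Strong on-site damping removes the dependence on $d$ (Theorem 2). In a parity-string model, however, the power $N^{d+1}$ is attained and no truncation achieves exponential accuracy (Theorem 3). Appendix B extends the first-order formula to gapless endpoints.

## 2 Non-adiabatic response theory to all orders

### 2.1 Heisenberg picture and locality

Let $\Lambda$ be a finite lattice with an integer-valued metric, whose balls of radius $r$ contain at most $C_0(1+r)^d$ sites, with $d\ge1$. Each site carries a Hilbert space of fixed finite dimension. We write $B_r$ for the ball around the site where the measurement is made, and take $O$ to be supported in $B_{r_0}$.

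A *local map* is a sum $\mathcal W=\sum_{S\subset\Lambda}\mathcal W_S$, where $\mathcal W_S$ acts linearly on the operators on $S$ and $\mathcal W_S(1)=0$. Thus $\mathcal W_S$ annihilates every operator supported outside $S$. For a fixed $\mu\in(0,1]$, its strength is

$$
\|\mathcal W\|_{\rm loc}=\max_x\sum_{S\ni x}e^{\mu\,{\rm diam}\,S}\|\mathcal W_S\|_{\rm cb},
$$

where cb denotes the completely bounded norm. A *local Lindbladian* is a local map whose terms have the Heisenberg form

$$
A\mapsto \mathrm i[H,A]+\sum_j\kappa_j\big(2J_j^\dagger AJ_j-\{J_j^\dagger J_j,A\}\big).
$$

We count time backwards from the end of the ramp, $u=t_{\rm f}-t$, and write $\rho_u(A)$ for the expectation value of $A$ at that time. The master equation reads

$$
\partial_u\rho_u(A)=-\rho_u(\mathcal L_{vu}A),\qquad u\ge0. \tag{2}
$$

A ramp of finite duration from an arbitrary initial state is included by setting the generator to zero before the ramp starts. We make two assumptions.

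**(R) Ramp.** The local Lindbladians $\mathcal L_s$, $s\ge0$, are piecewise continuous in $s$, and $\|\mathcal L_s\|_{\rm loc}\le\Gamma$. For $0\le s\le s_0$ we have, term by term, $\mathcal L_s=\sum_{k\ge0}s^k\mathcal K_k$ with $\|\mathcal K_k\|_{\rm loc}\le\Gamma s_0^{-k}$.

**(M) Mixing at the endpoint.** The final generator $\mathcal L=\mathcal L_0$ has a unique steady state $\rho_{\rm ss}$. With $QA=A-\rho_{\rm ss}(A)1$, every $A$ supported in $B_r$ obeys

$$
\|e^{t\mathcal L}QA\|\le C_1(1+r)^pe^{-\gamma t}\|A\|. \tag{3}
$$

Condition (M) is the local form of rapid mixing [8,9]. No spectral or mixing assumption is made for $s>0$. Below, $C$ and $c$ denote positive constants that may change from line to line and depend only on the constants in the assumptions.

We will use the Taylor remainders $\mathcal R_k(s)=\mathcal L_s-\sum_{j<k}s^j\mathcal K_j$. With $\beta=4/s_0$,

$$
\|\mathcal R_k(s)\|_{\rm loc},\ \ \|s^k\mathcal K_k\|_{\rm loc}\le\Gamma(\beta s)^k\qquad\text{for all }s\ge0,\ k\ge1. \tag{4}
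$$

To see this, put $x=s/s_0$. For $x\le1/2$ the tail of the series is at most $2\Gamma x^k$. For $x>1/2$ the triangle inequality gives $\Gamma(k+1)(2x)^k$. Both are at most $\Gamma(4x)^k$.

### 2.2 Higher-order corrections of the state

By Eq. (2), the $\tau$-derivative of $\rho_{u+\tau}(e^{\tau\mathcal L}A)$ is $-\rho_{u+\tau}(\mathcal R_1(vu+v\tau)e^{\tau\mathcal L}A)$. Since $e^{\tau\mathcal L}A\to\rho_{\rm ss}(A)1$, integration gives

$$
\rho_u(A)=\rho_{\rm ss}(A)+\int_0^\infty\! d\tau\,\rho_{u+\tau}\big(\mathcal R_1(vu+v\tau)\,e^{\tau\mathcal L}A\big). \tag{5}
$$

At fixed volume this integral and all those below converge absolutely, because local maps annihilate the identity and $e^{\tau\mathcal L}Q$ decays exponentially.

Iterating Eq. (5) produces a Dyson series, which we order by powers of $v$. Let $u_j=\tau_1+\dots+\tau_j$, with each $\tau_j$ integrated over $[0,\infty)$, and define

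$$
c_n=\sum_{k_1+\dots+k_m=n}\int d^m\tau\;u_1^{k_1}\cdots u_m^{k_m}\,\rho_{\rm ss}\big(\mathcal K_{k_m}e^{\tau_m\mathcal L}\cdots\mathcal K_{k_1}e^{\tau_1\mathcal L}O\big). \tag{6}
$$

The sum runs over the $2^{n-1}$ compositions of $n$ into positive integers. Set $\Delta O=\rho_0(O)-\rho_{\rm ss}(O)$ and $\mathcal E_N=\Delta O-\sum_{n=1}^{N-1}c_nv^n$. Then, exactly,

$$
\mathcal E_N=\sum_{k_1+\dots+k_m=N}\int d^m\tau\prod_{j<m}(vu_j)^{k_j}\,\rho_{u_m}\big(\mathcal R_{k_m}(vu_m)e^{\tau_m\mathcal L}\,\mathcal K_{k_{m-1}}e^{\tau_{m-1}\mathcal L}\cdots\mathcal K_{k_1}e^{\tau_1\mathcal L}O\big). \tag{7}
$$

For $N=1$ this is Eq. (5). To pass from $N$ to $N+1$, insert $\mathcal R_k(s)=s^k\mathcal K_k+\mathcal R_{k+1}(s)$. The second piece gives the compositions of $N+1$ whose last part is at least two. To the first piece we apply Eq. (5) at $u=u_m$. Its steady-state term is $c_Nv^N$, and its integral term gives the compositions that end in one.

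The unknown state enters Eq. (7) only through $\rho_{u_m}$, and $|\rho_{u_m}(A)|\le\|A\|$. It is therefore enough to control the endpoint dynamics. For $b>0$ let

$$
I_m(b)=\sup\int d^m\tau\;e^{bu_m}\big\|\mathcal W_me^{\tau_m\mathcal L}\cdots\mathcal W_1e^{\tau_1\mathcal L}O\big\|.
$$

The supremum is over local maps of strength at most $\Gamma$, where $\mathcal W_m$ may depend on $u_m$. Using Eq. (4) and $u_j\le u_m$, together with $u^N\le N!\,b^{-N}e^{bu}$, we obtain

$$
|\mathcal E_N|,\ \ |c_N|v^N\le N!\,(2\beta v/b)^N\max_{m\le N}I_m(b). \tag{8}
$$

To estimate $I_m$ we measure how far an operator has spread. For $a\ge0$, define the norm

$$
\|A\|_a=\inf\Big\{\sum_{r\ge0}e^{ar}\|A_r\|\ :\ A=\sum_rA_r,\ \ A_r\text{ supported in }B_r\Big\}.
$$

It dominates the operator norm. Appendix A shows that there is $a_*\in(0,\mu]$ such that, whenever $0<\theta\le1$, $0<\delta\le a\le a_*\theta$ and $\|\mathcal W\|_{\rm loc}\le\Gamma$,

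$$
\|\mathcal WA\|_{a-\delta}\le C\delta^{-d}\|A\|_a,\qquad
\|e^{t\mathcal L}QA\|_{a-\delta}\le C\delta^{-(p+d)\theta}e^{-\theta\gamma t/2}\|A\|_a. \tag{9}
$$

The free parameter $\theta$ trades part of the decay rate for a smaller prefactor. We choose

$$
\theta=\frac1{\ln(N+2)},\qquad a=a_*\theta,\qquad\delta=\frac a{2N},\qquad b=\frac{\theta\gamma}4 .
$$

Then $\delta^{-(p+d)\theta}\le C$ uniformly in $N$, so the mixing exponent $p$ affects only the constants. Since $\mathcal We^{\tau\mathcal L}=\mathcal We^{\tau\mathcal L}Q$, we can apply the two bounds in Eq. (9) alternately, $2m\le2N$ times in all. This gives

$$
\big\|\mathcal W_me^{\tau_m\mathcal L}\cdots\mathcal W_1e^{\tau_1\mathcal L}O\big\|\le(C\delta^{-d})^me^{-\theta\gamma u_m/2}\,e^{r_0}\|O\|.
$$

Integrating, $I_m(b)\le(CN^d\theta^{-d-1})^me^{r_0}\|O\|$. Substitution in Eq. (8) proves our main result.

**Theorem 1.** *Assume (R) and (M). For every volume, initial state, $v>0$ and $N\ge1$,*

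$$
|\mathcal E_N|,\ \ |c_N|v^N\le e^{r_0}\|O\|\big[CvN^{d+1}\ln^{d+2}(N+2)\big]^N. \tag{10}
$$

*In particular, for small $v$ and $N_v=\lfloor c\,v^{-1/(d+1)}(\ln\frac1v)^{-(d+2)/(d+1)}\rfloor$,*

$$
|\mathcal E_{N_v}|\le e^{r_0}\|O\|\,e^{-N_v}. \tag{11}
$$

Equation (11) is the usual optimal truncation [11]: for small $c$, the bracket in Eq. (10) is at most $1/e$ at $N=N_v$.

*Discussion.* The coefficient $c_n$ involves only $\mathcal L$ and the first $n$ derivatives of the ramp at its endpoint. Two ramps that agree for $s\le s_0$ therefore give final values that differ by at most $2e^{r_0}\|O\|e^{-N_v}$. This holds for any two initial states, even if one ramp has passed through a phase with several steady states. No generator was diagonalized, so exceptional points play no role, either along the path or at its end. If (M) holds around every site, the result extends by linearity to densities such as the magnetization per site.

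### 2.3 Higher-order corrections of observable response

Suppose that one parameter is ramped, so that the generator is $\mathcal L+(\lambda-\lambda_{\rm f})\mathcal V$. The retarded response functions of the final steady state are

$$
\chi_n(\omega_1,\dots,\omega_n)=\int d^n\tau\;e^{\mathrm i\sum_j\omega_ju_j}\,\rho_{\rm ss}\big(\mathcal Ve^{\tau_n\mathcal L}\cdots\mathcal Ve^{\tau_1\mathcal L}O\big).
$$

These are the usual Volterra kernels; see Ref. [12] for their use in classical driven systems. For a linear ramp, $\lambda=\lambda_{\rm f}-vu$, we have $\mathcal K_1=-\mathcal V$ and $\mathcal K_k=0$ for $k\ge2$. Each factor $-u_j$ in Eq. (6) then becomes $\mathrm i\partial_{\omega_j}$, which yields Eq. (1). For a curved ramp the same rule gives

$$
\Delta O=\mathrm i\dot\lambda\,\partial_\omega\chi_1-\tfrac12\ddot\lambda\,\partial_\omega^2\chi_1-\dot\lambda^2\,\partial_{\omega_1}\partial_{\omega_2}\chi_2+O(v^3), \tag{12}
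$$

evaluated at zero frequency and at $t_{\rm f}$.

#### 2.3.1 Ramping the Hamiltonian

For $H=H_0+\lambda V$ we have $\mathcal VA=\mathrm i[V,A]$. Then $\chi_1$ is the Fourier transform of $G^{\rm R}(t)=-\mathrm i\Theta(t)\langle[O(t),V]\rangle$, and

$$
\big|\Delta O-\mathrm iv\,\partial_\omega G^{\rm R}(0)\big|\le Ce^{r_0}\|O\|\,v^2
$$

uniformly in the volume.

#### 2.3.2 Ramping the dissipation

For a ramp of a rate, $\mathcal VA=\sum_j(2J_j^\dagger AJ_j-\{J_j^\dagger J_j,A\})$, summed over the ramped channels. The same bound holds with $\chi_1$ in place of $G^{\rm R}$. In the notation of Ref. [2], $\chi_1=-\mathcal C^{\rm R}$. This sign agrees with the eigenmode expression for $\Delta O$ given there.

*Discussion.* Ref. [2] expected the second-order term to depend on the path and on the initial state. Equation (12) shows that it depends only on $\lambda$, $\dot\lambda$ and $\ddot\lambda$ at the endpoint, as it does for finite systems [3,5].

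## 3 Analytical verification

We now apply the theory to two many-body models. The first improves on Eq. (10), and the second saturates its exponent.

### 3.1 Dissipative PXP model

We begin with a general criterion. On each site, fix an operator basis consisting of the identity and operators of norm at most one, the same on all sites. Let $e_\xi$ be the tensor products of these operators, with $e_0=1$, and let $|\xi|$ count the factors different from the identity. For $A=\sum_\xi A_\xi e_\xi$, put

$$
|A|_0=\sum_{\xi\ne0}|A_\xi|,\qquad|A|_1=\sum_\xi|\xi|\,|A_\xi| .
$$

Such coefficient norms are familiar from classical spin systems [13]. For ergodicity of weakly interacting Lindbladians, see Refs. [14,15]. Writing $\mathcal Le_\xi=\sum_{\xi'}\mathcal L_{\xi'\xi}e_{\xi'}$, we assume that for some $g>0$,

$$
{\rm Re}\,\mathcal L_{\xi\xi}+\sum_{\xi'\ne\xi,0}|\mathcal L_{\xi'\xi}|\le-g|\xi|\qquad\text{for all }\xi\ne0. \tag{13}
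$$

**Theorem 2.** *Assume (R) and Eq. (13), and let every term act on at most $k_0$ sites. Then the final steady state is unique and, uniformly in the volume,*

$$
|\mathcal E_N|,\ \ |c_N|v^N\le|O|_0\,N!\,(Cv)^N .
$$

*The optimal truncation error is $O(e^{-c/v})$ in every dimension.*

*Proof.* Let $A_t=e^{t\mathcal L}A$. Applying Eq. (13) to each column of $1+h\mathcal L$ as $h\downarrow0$ shows that the upper right derivative of $|A_t|_0$ is at most $-g|A_t|_1$. Since $|A|_0\le|A|_1$, it follows that

$$
|A_t|_0\le e^{-gt}|A|_0,\qquad\int_0^\infty dt\,e^{gt/2}|A_t|_1\le\frac2g|A|_0 .
$$

The first bound gives a unique, exponentially attracting steady state, so Eqs. (5)–(8) apply. In $I_m$ we may restrict to maps with terms on at most $k_0$ sites.

A term $\mathcal W_S$ annihilates $e_\xi$ unless $S$ meets its support. Otherwise $\mathcal W_Se_\xi$ has coefficients of total modulus at most $C\|\mathcal W_S\|_{\rm cb}$, because $|S|\le k_0$. Hence both $\|\mathcal WA\|$ and $|\mathcal WA|_0$ are at most $C|A|_1$. Integrating over $\tau_m,\dots,\tau_1$ in turn gives $I_m(g/2)\le(2C/g)^m|O|_0$. Equation (8) gives the stated bound, and we truncate at $N=\lfloor1/(eCv)\rfloor$. ∎

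The dissipative PXP chain studied in Ref. [2] has $H=\sum_i(P_{i-1}X_iP_{i+1}+\Delta Z_i)$, with $P=1-n$, and jump operators $\sigma_i^-$ at rate $\kappa$. We use the basis $\{1,n,\sigma^+,\sigma^-\}$. The on-site part of $\mathcal L$ is diagonal, with eigenvalues $0$, $-2\kappa$ and $-\kappa\pm2\mathrm i\Delta$.

To bound the interaction, we measure operators by the total modulus of their coefficients. Left or right multiplication by $P$ or $X$ increases this norm by at most a factor two. The one-site commutators are

$$
[P,n]=0,\quad[P,\sigma^\pm]=\mp\sigma^\pm,\quad[X,n]=\sigma^--\sigma^+,\quad[X,\sigma^\pm]=\pm(1-2n).
$$

The commutator with $PXP$ telescopes into three terms, each containing one commutator and two multiplications. A factor $\sigma^\pm$ in $e_\xi$ therefore contributes at most $4(1+3+1)=20$, and a factor $n$ at most $8$. Thus Eq. (13) holds with $g=\kappa-20$.

Theorem 2 consequently covers ramps of $\Delta$ or $\kappa$ that end at $\kappa_{\rm f}>20$, for any detuning and any chain length. The constant $20$ is not optimized, and this range does not include the parameters simulated in Ref. [2].

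### 3.2 Dissipative parity-string model

In Theorem 2, an operator that has spread over many sites decays correspondingly fast. We now construct a model in which this fails.

Take a cube in $\mathbb Z^d$ whose side is a power of three, and number its sites $1,\dots,M$ along a Peano curve [16]. Consecutive sites are neighbors, and the first $m$ sites have diameter at most $Cm^{1/d}$. Each site carries a qubit, with $Z_j$-eigenvalue $z_j=\pm1$. The parity strings

$$
w_j=z_1z_2\cdots z_j
$$

are the Kramers–Wannier dual variables. They determine the spins through $z_j=w_{j-1}w_j$, with $w_0=1$. The dynamics consists of four kinds of update.

1. For each $j$, at rate $1$, multiply $w_j$ by a fair random sign. This involves only sites $j$ and $j+1$.
2. At rate $1$, set $w_1=+1$. This involves only sites $1$ and $2$.
3. For $j<k$, at rate $q_{jk}=q_{kj}$, exchange $w_j$ and $w_k$. This involves only sites $j,\dots,k+1$.
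4. For each $j$, at rate $s$, multiply $z_j$ by a fair random sign.

Site $M+1$ is omitted wherever it occurs. An update $z\mapsto f(z)$ on a set $S$ is implemented by the jump operators $|f(z)\rangle\langle z|$, $z\in\{\pm1\}^S$. A random update is the average of two such updates.

We use two choices of exchange rates, all other rates being zero:

- **(a)** $d=1$ and $q_{j,j+1}=1$. Every term acts on at most three adjacent sites.
- **(b)** Any $d$, and $q_{1k}=e^{-k^{1/d}}$. The terms decay exponentially with their diameter.

In both cases $\mathcal L_s=\mathcal L+s\mathcal K_1$ has bounded strength for small $\mu$. We ramp $s$ linearly from $1$ to $0$ in time $1/v$, starting from any state, so (R) holds. The observable is $O=Z_1$.

**Theorem 3.** *For every $s\in[0,1]$, the generator $\mathcal L_s$ has a unique steady state $\rho^{s}_{\rm ss}$, and every $A$ supported on a set $S$ obeys*

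$$
\|e^{t\mathcal L_s}A-\rho^s_{\rm ss}(A)1\|\le12|S|e^{-t}\|A\|. \tag{14}
$$

*Nevertheless, there are $c,C,v_0>0$, depending only on $d$, such that for every $N\ge1$ and $v\le v_0$, in all sufficiently large volumes,*

$$
|c_N|\ge(cN^{d+1})^N,\qquad|\mathcal E_N|\ge\exp\big(-Cv^{-1/(d+1)}\big). \tag{15}
$$

The proof is given in Appendix C.

*Discussion.* The noise of type 1 damps a string at unit rate whatever its length, whereas the ramped noise acts on every site of the string. A string of diameter $R$ that survives for a time $R$ has weight $e^{-O(R)}$, but its response to the ramp is of order $vR^{d+2}$. Large orders of the expansion are dominated by these rare strings.

Equation (14) implies (M), so the exponents in Theorem 1 are optimal. They would not improve if rapid mixing and a uniform gap were assumed along the whole ramp. Choice (a) shows that the error $e^{-c/v}$ can fail even in a finite-range chain.

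## 4 Conclusion

In summary, the non-adiabatic response of a local observable has a memoryless expansion to all orders, with volume-independent errors, whenever the final Lindbladian is rapidly mixing. For a linear ramp, the $n$-th coefficient is a frequency derivative of the $n$-th response function. It grows at most like $(n!)^{d+1+o(1)}$, and this exponent is attained in every dimension. Strong on-site damping reduces the growth to $C^nn!$.

Two quantitative questions remain. The upper and lower bounds differ by logarithmic factors. Also, the example that attains the exponent for $d\ge2$ has exponentially decaying interactions, and we do not know whether strictly finite-range interactions allow a smaller exponent there. Unbounded bosonic modes and all-to-all couplings, as in the Dicke model, lie outside our assumptions.

## Appendix A. Proof of the locality estimates

**Light cone.** We recall the Lieb–Robinson argument for Lindbladians [17,18] in the form we need. Let $A$ be supported in $B_r$, with $\|A\|=1$. Let $f_S(t)$ be the supremum of $\|\mathcal We^{t\mathcal L}A\|$ over maps $\mathcal W$ acting on $S$ with $\mathcal W(1)=0$ and $\|\mathcal W\|_{\rm cb}\le1$.

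Such a map commutes with the terms of $\mathcal L$ that are disjoint from $S$, and those terms generate a contraction. Duhamel's formula therefore gives

$$
f_S(t)\le f_S(0)+\sum_{S'\cap S\ne\emptyset}\|\mathcal L_{S'}\|_{\rm cb}\int_0^tdt'\,f_{S'}(t'),
$$

where $\mathcal L_{S'}$ denotes the term of $\mathcal L$ on $S'$. Here $f_S(0)\le1$, and it vanishes unless $S$ meets $B_r$. On iterating from a single site $y$, only chains of sets joining $y$ to $B_r$ contribute. Their total diameter is at least ${\rm dist}(y,B_r)$, so

$$
f_{\{y\}}(t)\le e^{\Gamma't-\mu\,{\rm dist}(y,B_r)/2}.
$$

Here $\Gamma'=C\Gamma$ is an upper bound on $\max_x\sum_{S\ni x}|S|e^{\mu\,{\rm diam}\,S/2}\|\mathcal L_S\|_{\rm cb}$.

Let $T_r$ be the normalized partial trace over the complement of $B_r$. It is a product of contractive one-site partial traces. Telescoping this product bounds $\|(1-T_{r+\ell})e^{t\mathcal L}A\|$ by $2\sum_{y\notin B_{r+\ell}}f_{\{y\}}(t)$. With $\nu=\mu/4$, we get

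$$
\|(1-T_{r+\ell})e^{t\mathcal L}A\|\le C(1+r)^de^{\Gamma't-\nu\ell}.
$$

Now set $F=e^{t\mathcal L}QA$ and $\ell=\lceil((\Gamma'+\gamma)t+d\ln(1+r))/\nu\rceil$. Define $F_0=T_{r+\ell}F$ and $F_j=(T_{r+\ell+j}-T_{r+\ell+j-1})F$ for $j\ge1$. Then $F=\sum_jF_j$, where $F_j$ is supported in $B_{r+\ell+j}$, and

$$
\|F_0\|\le\|F\|,\qquad\|F_j\|\le Ce^{-\gamma t-\nu j}\quad(j\ge1). \tag{A1}
$$

**Proof of Eq. (9).** By the definition of $\|\cdot\|_a$, it suffices to take $A$ as above and prove both bounds with $e^{ar}$ in place of $\|A\|_a$. We use the elementary inequality

$$
(1+r)^ye^{-\delta r}\le\max(1,y)^y\,\delta^{-y}\qquad(y\ge0,\ 0<\delta\le1). \tag{A2}
$$

The operator $\mathcal W_SA$ vanishes unless $S$ meets $B_r$, and in that case it is supported in $B_{r+{\rm diam}\,S}$. Hence $\|\mathcal WA\|_{a-\delta}\le\Gamma C_0(1+r)^de^{(a-\delta)r}$. Equation (A2) gives the first bound.

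For the second bound, interpolate between Eq. (3) and $\|F\|\le2$ to get $\|F\|\le C(1+r)^{p\theta}e^{-\theta\gamma t}$. Choose

$$
a_*=\frac{\nu\gamma}{2(\Gamma'+\gamma)}\le\frac\nu2 .
$$

For $a\le a_*\theta$ we then have $e^{a\ell}\le Ce^{\theta\gamma t/2}(1+r)^{d\theta}$. Summing Eq. (A1) with the weights $e^{(a-\delta)(r+\ell+j)}$ gives

$$
\|F\|_{a-\delta}\le Ce^{(a-\delta)r}(1+r)^{(p+d)\theta}e^{-\theta\gamma t/2}.
$$

Equation (A2) with $y=(p+d)\theta$ completes the proof. ∎

## Appendix B. Discussion of gapless endpoints

The first-order formula does not need exponential relaxation.

**Proposition.** *Assume (R), and (M) with $e^{-\gamma t}$ replaced by $(1+t)^{-\alpha}$, where $\alpha>d+2$. If $0<\eta\le1$ and $\eta<(\alpha-d-2)/(1+d+p)$, then*

$$
|\Delta O-c_1v|\le C_{O,\eta}\,v^{1+\eta}
$$

*uniformly in the volume.*

*Proof.* At fixed volume the decay is still exponential, so Eqs. (5)–(7) hold. Define $\|A\|_{(y)}$ like $\|A\|_a$, but with weights $(1+r)^y$.

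The support argument of Appendix A gives $\|\mathcal WA\|_{(y)}\le C\|A\|_{(y+d)}$. The decomposition (A1) does not use mixing, and we take $\gamma=1$ in it. Since $1+r+\ell\le C(1+r)(1+t)$, it gives $\|e^{t\mathcal L}QA\|_{(y)}\le C(1+t)^{y-\alpha}\|A\|_{(y+p)}$. Together,

$$
\|\mathcal We^{t\mathcal L}A\|_{(y)}\le C(1+t)^{y+d-\alpha}\|A\|_{(y+d+p)}. \tag{B1}
$$

Equations (4), (5) and (B1) with $y=0$ imply $|(\rho_u-\rho_{\rm ss})(A)|\le Cv(1+u)\|A\|_{(d+p)}$. Applying Eq. (B1) again, with $y=0$ and with $y=d+p$, we find

$$
\big|(\rho_u-\rho_{\rm ss})(\mathcal K_1e^{u\mathcal L}O)\big|\le C_O(1+u)^{d-\alpha}\min\{1,\,v(1+u)^{1+d+p}\}.
$$

Also $\|\mathcal R_2(s)\|_{\rm loc}\le C\min(s,s^2)\le Cs^{1+\eta}$. By Eq. (5),

$$
\mathcal E_2=\int_0^\infty du\,\Big[\rho_u\big(\mathcal R_2(vu)e^{u\mathcal L}O\big)+vu\,(\rho_u-\rho_{\rm ss})\big(\mathcal K_1e^{u\mathcal L}O\big)\Big].
$$

Since $\min(1,x)\le x^\eta$, the integrand is bounded by $C_Ov^{1+\eta}(1+u)^{1+d-\alpha+\eta(1+d+p)}$. This is integrable by the choice of $\eta$. ∎

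## Appendix C. Proof of optimality of the exponent

We use the graphical construction and duality of stirring processes [19].

**Mixing.** An update $f$ on a set $S'$ contributes its rate times $\Phi-{\rm id}$ to the generator, where

$$
\Phi(A)=\sum_z|z\rangle\langle f(z)|A|f(z)\rangle\langle z| .
$$

Thus $e^{t\mathcal L_s}$ is an average of products of these channels over independent Poisson clocks.

The dephasing map $D_x$ on a site $x$ commutes with every $\Phi$, and $\Phi D_x=\Phi$ when $x\in S'$. Each site is touched at rate at least one. With $D_S=\prod_{x\in S}D_x$, it follows that

$$
\|e^{t\mathcal L_s}(A-D_SA)\|\le2|S|e^{-t}\|A\| .
$$

The operator $D_SA$ is a function of at most $2|S|$ string variables, and it evolves by the classical Markov chain. An update of type 1 has the same law as replacing $w_j$ by a fresh fair sign. Updates of types 2 and 4 reset strings or multiply them by signs that do not depend on the configuration.

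Follow each of the relevant strings backwards through the exchanges. With probability $1-e^{-t}$ it meets an update of type 1, and its final value is then independent of the initial configuration. The values of $e^{t\mathcal L_s}D_SA$ on any two configurations therefore differ by at most $4|S|e^{-t}\|A\|$.

Hence $e^{t\mathcal L_s}A$ is within $6|S|e^{-t}\|A\|$ of a multiple of the identity. Evaluating in any steady state gives Eq. (14), and uniqueness follows.

**Exact response.** The strings obey the closed equations

$$
\mathcal L_sw_j=\sum_kq_{jk}(w_k-w_j)-(1+sj)\,w_j+\delta_{j1}(1-w_1).
$$

Let $j_u$ be a random walk that starts at $1$, jumps with rates $q_{jk}$, and is absorbed at rate one while at site $1$. Let $\zeta$ be the absorption time, and set

$$
Y=\int_0^\zeta u\,j_u\,du .
$$

The Feynman–Kac formula for Eq. (2) expresses $\rho_0(Z_1)$ as an average over this walk. A path with $\zeta<1/v$ has weight $e^{-\zeta-vY}$, and any other path has weight of modulus at most $e^{-1/v}$. Therefore

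$$
\big|\rho_0(Z_1)-\mathbb E\,e^{-\zeta-vY}\big|\le2e^{-1/v}.
$$

At fixed volume $Y\le M\zeta^2/2$, so all the moments $\mathbb E[e^{-\zeta}Y^n]$ are finite. Uniqueness of asymptotic expansions then gives $\rho_{\rm ss}(Z_1)=\mathbb E\,e^{-\zeta}$ and

$$
c_n=\frac{(-1)^n}{n!}\,\mathbb E\big[e^{-\zeta}Y^n\big]. \tag{C1}
$$

The Taylor remainder of $e^{-y}$ after $N$ terms is $(-1)^Nr_N(y)$, where

$$
r_N(y)=\int_0^ye^{x-y}\frac{x^{N-1}}{(N-1)!}\,dx\ge0 .
$$

Its sign is fixed, so no cancellation between paths occurs:

$$
|\mathcal E_N|\ge\mathbb E\big[e^{-\zeta}r_N(vY)\big]-2e^{-1/v}. \tag{C2}
$$

**Rare long strings.** We claim that for every $y\ge1$, in all sufficiently large volumes,

$$
\mathbb E\big[e^{-\zeta}\,\mathbf 1(Y\ge y)\big]\ge\exp\big(-Cy^{1/(d+2)}\big). \tag{C3}
$$

Put $R=\lceil(2y)^{1/(d+2)}\rceil\ge2$, and take $M>R^d$. In both models the total exit rate from any site is bounded independently of $M$.

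In model (b), require the walk to jump to $k=R^d$ within unit time and stay there for a time between $R$ and $R+1$. It must then return to $1$ and be absorbed at its next move, within unit time. Each of the two jumps has rate $e^{-R}$, so this event has probability at least $e^{-CR}$.

In model (a), require the walk to reach $R$ by consecutive steps to the right, each taking at most unit time. It stays there for a time between $R$ and $R+1$, returns in the same manner, and is absorbed within unit time. This event also has probability at least $e^{-CR}$.

In either case $\zeta\le CR$ and $Y\ge R^d\cdot R^2/2\ge y$. This proves Eq. (C3).

**Lower bounds.** Equations (C1) and (C3) with $y=N^{d+2}$ give

$$
|c_N|\ge\frac{N^{(d+2)N}e^{-CN}}{N!}\ge(cN^{d+1})^N .
$$

For $y\ge4N$, restricting the integral that defines $r_N$ to $[y-1,y]$ gives $r_N(y)\ge3^{N-1}/e\ge e^{N-2}$. Applying Eq. (C3) at $4N/v$, we obtain

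$$
\mathbb E\big[e^{-\zeta}r_N(vY)\big]\ge\exp\Big(N-2-C(4N/v)^{1/(d+2)}\Big).
$$

By Young's inequality, $C(4N/v)^{1/(d+2)}\le N+C'v^{-1/(d+1)}$. The right-hand side above is therefore at least $\exp(-2-C'v^{-1/(d+1)})$, for every $N$. For small $v$ this exceeds $4e^{-1/v}$, and Eq. (C2) gives the second bound in Eq. (15). ∎
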